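\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\half}{\tfrac12}
\newcommand{\gT}{\langle T\rangle}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}

\title{Enumeration of pattern classes of convex polyominoes\\
by semi-perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We prove that every class of convex polyominoes defined by finitely many
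excluded submatrices has a semi-perimeter generating function in
$\Q(x,\sqrt{1-4x})$.  The same holds for every Boolean combination of
submatrix conditions and bounds on the two directional degrees of convexity.
The proof attaches a rotation number to each convex polyomino and enumerates
the ascending polyominoes with positive rotation number explicitly.  Away from
finitely many rational values, this number decides which patterns occur, with
finitely many exceptions on each compact set.  Near an exceptional value, a
polyomino separates into thin parts, read by a finite automaton, and thick
parts, counted by a single quadratic kernel.  As a consequence, each of these
classes contains a rational limiting proportion of all convex polyominoes.
Finiteness is essential: every irrational number in $(0,\half)$ gives a class
closed under taking submatrices whose generating function is not D-finite.
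\end{abstract}

\section{Introduction}

A \emph{polyomino} is a finite, nonempty, edge-connected union of cells of the
square lattice, taken up to translation.  It is \emph{convex} if it meets
every row and every column in an interval.  Its \emph{semi-perimeter} is then
the sum of its width and height.  Throughout, the generating function of a
class gives weight $x^n$ to a polyomino of semi-perimeter $n$.

Marking the cells of a polyomino $P$ in its bounding rectangle gives a matrix
of zeros and ones.  We say that $P$ \emph{contains} a binary matrix $M$ if
deleting some rows and columns from this matrix leaves $M$.  If $P$ is convex
and one of its cells lies weakly north and east of another, the two are joined
in $P$ by a path of north and east steps.  The \emph{directional degree}
$D_{\NE}(P)$ is the least $k$ such that $k$ changes of direction suffice for
all such pairs.  North and west steps define $D_{\NW}(P)$ in the same way.  The
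polyomino is \emph{$k$-convex} if both degrees are at most $k$, and
\emph{ascending} if $D_{\NW}(P)\le1$.

Delest and Viennot~\cite{DV} showed that the generating function of all convex
polyominoes lies in the field
\[
 \FF=\Q\bigl(x,\sqrt{1-4x}\bigr).
\]
Many subclasses have since been counted, one family at a time.  Castiglione,
Frosini, Restivo and Rinaldi~\cite{CFRR} found a rational series for the
$1$-convex class.  Duchi, Rinaldi and Schaeffer~\cite{DRS} counted the
$2$-convex class, remarked on the fact that its series again lies in $\FF$, and
asked about the nature of the series for larger $k$.  Boussicault, Rinaldi and
Socci~\cite{BRS} treated directed $k$-convex polyominoes by means of ordered
forests.  Beaton and Rinaldi~\cite{BR} counted ascending polyominoes and the
classes with directional degrees $(1,2)$, $(2,1)$ and $(2,2)$.  Most recently,
Prellberg~\cite{P} proved the formula conjectured by Conway and
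Guttmann~\cite{CG} for all $k$-convex polyominoes.  Every one of these series
belongs to $\FF$.

Battaglino, Bouvel, Frosini and Rinaldi~\cite{BBFR} proposed excluded
submatrices as a general way to define classes of polyominoes, in analogy with
permutation classes.  The closest general enumerative theorem known to us is on
the permutation side.  Albert, Brignall, Ru\v skuc and Vatter~\cite{ABRV}
proved that every proper, finitely based subclass of the $321$-avoiding
permutations has a rational generating function.  Their ambient class resembles
that of parallelogram polyominoes, and any excluded pattern makes all remaining
objects thin.  For convex polyominoes this mechanism is not sufficient, since
an excluded submatrix may leave a positive proportion of the whole class.

We show that the field $\FF$ contains the generating functions of all classes
defined by finitely many submatrix conditions and degree bounds.

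\subsection{Statement of the results}

Call a class of convex polyominoes \emph{finitely described} if it is defined
by a Boolean combination of finitely many conditions of the forms
\[
 P\text{ contains }M,\qquad D_{\NE}(P)\le k,\qquad D_{\NW}(P)\le k,
\]
where $M$ is a binary matrix and $k\ge1$.

\begin{theorem}\label{thm:main}
The generating function of every finitely described class of convex
polyominoes belongs to $\Q(x,\sqrt{1-4x})$.
\end{theorem}

The theorem applies to each family mentioned above, and to the members of any
of them that avoid a given finite set of matrices.  It determines the field and
does not supply closed forms; for the $k$-convex class these are given
in~\cite{P}.

The main tool is a rational number $\rho(P)$, the \emph{rotation number},
defined in Section~\ref{sec:unfold}.  Ascending polyominoes are exactly those
with $0\le\rho(P)<\half$.  Let $t\in x\Q[[x]]$ be the solution of
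$t=x(1+t)^2$, so that $\FF=\Q(t)$.  For a set $I\subset(0,\half)$ put
\[
 E_I(t)=\sum_{n\ge1}\#\{j\in\Z:\ j/n\in I\}\;t^n .
\]

\begin{theorem}\label{thm:rotation}
For every $I\subset(0,\half)$, the convex polyominoes with $\rho(P)\in I$ have
generating function
\begin{equation}\label{eq:rotation}
 \boxed{\frac{2t^3E_I(t)+(1-t^3)^2E_I(t^2)}{(1-t)^2(1+t)^4}.}
\end{equation}
\end{theorem}

For example, the series for $I=\{\frac13\}$ begins with $3x^6$.  This term
counts the cross-shaped pentomino and the two polyominoes obtained by adding
its northwest or its southeast corner cell.

\begin{corollary}\label{cor:density}
For every finitely described class, the proportion of convex polyominoes of
semi-perimeter $n$ that belong to it converges to a rational number.
\end{corollary}

\begin{corollary}\label{cor:irrational}
Let $\alpha\in(0,\half)$ be irrational.  The class of convex polyominoes with
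$\rho(P)<\alpha$ is closed under containment, and its generating function is
not D-finite.
\end{corollary}

\subsection{Outline of the proof}

Reflecting the four monotone arcs of the boundary turns it into a periodic
north--east path.  Section~\ref{sec:unfold} uses this path to arrange copies of
the rows and columns in an infinite ordered forest.  Submatrix conditions and
bounds on $D_{\NE}$ become finite systems of inequalities in the depth-first
order of the forest.  We call Boolean combinations of such systems
\emph{tests}.

For each rational $r$ the forest can be wrapped around a cylinder.  When
$\rho=r$ the cylinder factors into independent pieces.  Counting them in
Section~\ref{sec:rotation} proves Theorem~\ref{thm:rotation}.
Section~\ref{sec:generic} shows that a test is essentially a step function of
$\rho$.  What remains is to sum the discrepancy near finitely many rationals.

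Near such a rational, the chains of ancestors spiral slowly along the cylinder.
If only boundedly many long chains run side by side, the polyomino is
\emph{thin}, and Section~\ref{sec:thin} encodes it by a word in a regular
language.  Otherwise a bundle of parallel chains can hold every relevant
configuration.  Section~\ref{sec:thick} deduces that the stretch between the
first and the last bundle can be replaced freely without changing any test of
bounded complexity.  Section~\ref{sec:sum} sums over these replacements by the
kernel method.  The root of the kernel is $t/(1+t)$ for every $r$ and every
test, which explains why only one field occurs.  Section~\ref{sec:conclusion}
assembles the contributions.

Several ingredients have precedents.  The rotation number is a lattice version
of the rotation number of a chess billiard~\cite{NT}.  The forest extends those
of~\cite{BRS}.  Parallelogram polyominoes on a cylinder were studied
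in~\cite{BJN,BL}, by means of cyclic forests in~\cite{BL}.  The treatment of
thin polyominoes follows ideas of~\cite{ABRV} and uses a form of the insertion
encoding~\cite{ALR}.

\section{The unfolded boundary and its rotation number}\label{sec:unfold}

\subsection{Diagrams}

We name a cell by its centre, so that rows and columns are indexed by
$\Z'=\Z+\half$.

\begin{definition}
A \emph{diagram} of width $W\ge1$ and height $H\ge1$ is a nondecreasing map
$\gamma:\Z'\to\Z$ with $\gamma(c+2W)=\gamma(c)+2H$.  Its weight is $x^{W+H}$.
We view it as the north--east path whose east step in column $c$ has height
$\gamma(c)$.  It is \emph{footed} if $\gamma(-\half)<\gamma(\half)$,
$\gamma(W-\half)<\gamma(W+\half)$, and $\gamma$ takes the values $0$ and $H$.
For $0<c<W$ put
\[
 \tp(c)=H-|\gamma(c)-H|,\qquad \bt(c)=|\gamma(-c)|,
\]
and let $P(\gamma)$ be the set of cells $(c,y)$ with $\bt(c)<y<\tp(c)$.
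Finally, set
\[
 F(c)=\max\{c':\gamma(c)+\gamma(-c')>0\},\qquad
 \rho=\rho(\gamma)=\lim_{n\to\infty}\frac{F^n(c)}{2Wn}.
\]
\end{definition}

The map $F$ is nondecreasing and commutes with the shift by $2W$.  Its orbits
are eventually periodic modulo $2W$, so $\rho$ is a rational number independent
of $c$.  Monotonicity also gives
\begin{equation}\label{eq:rho}
\begin{aligned}
 \rho\ge p/q&\iff F^q(c)\ge c+2Wp\ \text{ for some }c,\\
 \rho> p/q&\iff F^q(c)> c+2Wp\ \text{ for all }c.
\end{aligned}
\end{equation}
If $\rho=p/q$, then $F^q(c)=c+2Wp$ for some $c$.

\begin{lemma}\label{lem:diagram}
Every convex polyomino equals $P(\gamma)$ for exactly one diagram $\gamma$ of
the same width and height.  A diagram arises in this way if and only if it is
footed and, for all $c,c'\in(0,W)$ with $|c-c'|\le1$,
\begin{align}
 \gamma(c)+\gamma(-c')&>0,\label{eq:low}\\
 \gamma(c)+\gamma(-c')&<2H.\label{eq:high}
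\end{align}
\end{lemma}
\begin{proof}
The functions $\tp$ and $-\bt$ are unimodal.  Thus $P(\gamma)$ is a convex
polyomino of width $W$ and height $H$ exactly when $\tp$ attains $H$, $\bt$
attains $0$, and $\bt(c')<\tp(c)$ whenever $|c-c'|\le1$.  The last inequality
is the conjunction of \eqref{eq:low}, \eqref{eq:high} and
$\gamma(-c')<\gamma(c)<\gamma(2W-c')$.  These imply
\begin{equation}\label{eq:range}
 0<\gamma(c)<2H,\qquad -H<\gamma(-c)<H\qquad(0<c<W).
\end{equation}
Hence $\gamma$ can take the value $H$ only on $(0,W)$ and the value $0$ only on
$(-W,0)$.  This proves the criterion.

Given a convex polyomino, we must take $\gamma=\tp$ until $\tp$ reaches $H$,
and $\gamma=2H-\tp$ afterwards.  Likewise $\gamma(-c)=\bt(c)$ until $\bt$
reaches $0$, and $\gamma(-c)=-\bt(c)$ afterwards.  These values extend to a
diagram because the first and last columns are nonempty.
\end{proof}

We write $\rho(P)$ for the rotation number of this diagram.  A \emph{rising
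pair} consists of cells $(c,y),(c',y')$ of $P(\gamma)$, with $c<c'$ and $y<y'$,
such that neither $(c,y')$ nor $(c',y)$ is in $P(\gamma)$.  Its mirror image is
a \emph{falling pair}.  Both are occurrences of $2\times2$ submatrices.  A
convex polyomino has $D_{\NE}\le1$ exactly when it has no rising pair, and is
ascending exactly when it has no falling pair.

\begin{lemma}\label{lem:half}
Let $\gamma$ be footed and satisfy \eqref{eq:low}.  If $\rho<\half$, or if
$P(\gamma)$ has a rising pair, then $\gamma$ is the diagram of a convex
polyomino and $\rho\le\half$.  A convex polyomino is ascending if and only if
$\rho<\half$.
\end{lemma}
\begin{proof}
By \eqref{eq:rho}, $\rho\ge\half$ exactly when there are $c,e\in\Z'$ with
\begin{equation}\label{eq:halfloop}
 \gamma(c)+\gamma(e)>2H,\qquad \gamma(-c)+\gamma(-e)>0.
\end{equation}
If \eqref{eq:high} fails, then $\gamma(W-\half)+\gamma(-\half)\ge2H$.  Since
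$\gamma$ is footed, $(-\half,W+\half)$ then solves \eqref{eq:halfloop}.  Hence
$\rho<\half$ implies \eqref{eq:high}.

A rising pair satisfies
\[
 \gamma(c)<y'<2H-\gamma(c'),\qquad \gamma(-c)<y<-\gamma(-c').
\]
Thus $F(c)<2W-c'$ and $F(-c')<c$, which give $\rho\le\half$.  Let
$e,e'\in(0,W)$ with $|e-e'|\le1$.  If $e\le c$, then
$\gamma(-e')<\gamma(e)<H$.  If $e'\ge c'$, then $\gamma(-e')<0$ and
$\gamma(e)<\gamma(2W-c')<2H$.  Otherwise $e\le c'$ and $e'\ge c$, so
$\gamma(e)+\gamma(-e')<2H-y'+y$.  In each case \eqref{eq:high} holds.

Now let $\gamma$ be the diagram of a polyomino.  Columns $c<e$ contain a
falling pair exactly when $\tp(c)>\tp(e)$ and $\bt(c)>\bt(e)$.  Equivalently,
they solve \eqref{eq:halfloop} and satisfy $\gamma(c)<\gamma(e)$ and
$\gamma(-e)<\gamma(-c)$.  It remains to put an arbitrary solution into this
form.

Solutions are preserved on replacing $(c,e)$ by $(e,c)$, $(c+2W,e-2W)$ or
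$(-c,2W-e)$.  We may therefore take $0<c<W$.  Then \eqref{eq:range} gives
$-W<e<2W$, and passing to $(2W-e,-c)$ if necessary gives $|e|<W$.  If $e<0$,
then $\gamma(e)>\tp(c)>|\gamma(-c)|$, so $(c,-e)$ is also a solution.  We may
thus assume $0<c\le e<W$.  If $\gamma(c)=\gamma(e)$, decrease $c$ until
$\gamma(c)=H$.  If then $\gamma(-c)=\gamma(-e)$, increase $e$ until
$\gamma(-e)=0$.  Both changes preserve \eqref{eq:halfloop}.
\end{proof}

Call a diagram \emph{admissible} if it is footed, satisfies \eqref{eq:low} and
has $\rho<1$.  Condition \eqref{eq:low} says that $F(c)\ge c$ on $(0,W)$, with
strict inequality except possibly at $W-\half$.  It implies $\rho\ge0$, and it
holds automatically when $\rho>0$.

\subsection{Letters and the depth-first order}

For $\ell\in\Z$, let $A_\ell=\{\ell\}\times\Z'$, with its natural order.  We
call $A_\ell$ a \emph{level} and its elements \emph{letters}.  Letters in even
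levels stand for columns and those in odd levels for rows.  The \emph{word}
$w_\ell$ is the following shuffle of $A_{\ell-1}$ and $A_\ell$.  For even
$\ell$, row $y$ precedes column $c$ when $y<\gamma(c)$.  For odd $\ell$, column
$c$ precedes row $y$ when $-\gamma(-c)<y$.  Thus $w_\ell$ lists the steps of
$\gamma$, or of its image under a half-turn.

For $u\in A_\ell$, its \emph{parent} $\pi u$ is the last letter of
$A_{\ell-1}$ before $u$ in $w_\ell$.  Dually, $\chi u$ is the first letter of
$A_{\ell+1}$ after $u$ in $w_{\ell+1}$.  The parents define an ordered forest,
and $\pi^2(0,c)=(-2,F(c))$.

Let $U$ add $2$ to the level, let $S$ add $2W$ to columns and $2H$ to rows, and
let $\iota(\ell,s)=(-\ell,-s)$.  They generate a group $\Gamma$ consisting of
the \emph{translations} $U^aS^b$ and the \emph{half-turns} $U^aS^b\iota$.
Translations carry words to words.  Half-turns carry words to reversed words
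and interchange $\pi$ and $\chi$.  The action on letters is free.  Its $W+H$
orbits, called \emph{lines}, correspond to the columns and rows of the bounding
rectangle.  Each half-turn reverses one level and exchanges two neighbouring
\emph{central letters} in it.  The diagram is footed exactly when no such pair
is adjacent in a word.

Conversely, any system of levels and words with such an action of $\Gamma$
comes from a unique diagram.  To recover it, number $A_0$ and $A_{-1}$ by $\Z'$
so that $\iota$ and $U^{-1}\iota$ act by negation, and read $w_0$.

For distinct letters $u\in A_\ell$ and $v\in A_{\ell+n}$, with $n\ge0$, put
$u\prec v$ if $u\le\pi^nv$, and $v\prec u$ otherwise.  This is the depth-first
order of the forest.  It is a linear order on all letters and extends every
word.  For $n\ge1$, we have $u\prec v$ exactly when there is a sequence from
$u$ to $v$, with one letter in each level from $\ell$ to $\ell+n$, in which
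each letter precedes the next in their common word.  Hence translations
preserve $\prec$ and half-turns reverse it.  The words \emph{left},
\emph{right} and \emph{between} will refer to this order.

\begin{definition}
A \emph{basic test} asserts the existence of letters $u_1,\dots,u_m$, in
prescribed levels, that satisfy a prescribed finite list of inequalities
$gu_i\prec g'u_j$ with $g,g'\in\Gamma$.  A \emph{test} is a Boolean combination
of finitely many basic tests.  It has \emph{complexity at most $(m,R)$} if each
of these has at most $m$ variables and compares only letters whose levels
differ by at most $R$.
\end{definition}

\begin{lemma}\label{lem:tests}
The conditions ``$P(\gamma)$ contains $M$'' and $\rho\ge r$, for $r\in\Q$, are
tests.  On diagrams of convex polyominoes, so is $D_{\NE}\le k$ for every
$k\ge1$.
\end{lemma}
\begin{proof}
A letter $u=(0,c)$ has $0<c<W$ exactly when $\iota u\prec u\prec S\iota u$,
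and rows are treated similarly.  Membership of $(c,y)$ in $P(\gamma)$ is the
conjunction of four comparisons of $\gamma(\pm c)$ with $\pm y$ or $2H-y$.
Each is a comparison of two letters in a word.  This proves the first
assertion.  By \eqref{eq:rho}, $\rho\ge p/q$ exactly when $u\prec U^qS^{-p}u$
for some $u\in A_0$.

Let $\Sigma$ be the set of cells with $-\gamma(-c)<y<\gamma(c)$.  It is closed
under coordinatewise minima.  If $a\le b$ coordinatewise are cells of $P$, then
$\Sigma$ and $P$ agree in the rectangle that they span.  Let $u$ be the row or
column of $a$.  The north--east path in $\Sigma$ that starts along $u$ and
turns only when forced runs along $u,\pi u,\pi^2u,\dots$.  By induction, no
other north--east path starting along $u$ gets further in the same number of
runs.  Suppose $\pi^ku$ is at least the corresponding coordinate of $b$.  Then
$\pi^{k+1}u$ is at least the other coordinate.  Taking coordinatewise minima
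with $b$ now turns the first $k+1$ runs into a path from $a$ to $b$.

Thus $D_{\NE}>k$ exactly when there are cells $a,b$ of $P$, with $b$ strictly
north and east of $a$, such that $\pi^ku$ is less than the corresponding
coordinate of $b$ for both choices of $u$.  These last two conditions are
inequalities for $\prec$.
\end{proof}

\section{Enumeration by rotation number}\label{sec:rotation}

For a reduced fraction $r=p/q$ we use the following notation, here and later:
\[
 N=2q,\qquad T=U^qS^{-p},\qquad \Phi=T\pi^N,\qquad
 \nu(U^aS^b)=\nu(U^aS^b\iota)=ap+bq .
\]
The map $\Phi$ preserves each level, and on $A_0$ it is
$c\mapsto F^q(c)-2Wp$.  The translations with $\nu=0$ are the powers of $T$.
The quotient of the levels and words by $\gT$ is the \emph{cylinder}; it has
$N$ levels and $N$ words.  On it acts the infinite dihedral group
$\Gamma/\gT$, generated by $\iota$ and a half-turn $\iota'$ with
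$\nu(\iota')=1$.

We also put $f(u)=x/(1-u)$ and $\omega=t/(1+t)$, so that $f(\omega)=\omega$
and $f'(\omega)=t$.  The polynomials defined by $\phi_0=0$, $\phi_1=1$ and
$\phi_{j+1}=\phi_j-x\phi_{j-1}$ satisfy
\begin{equation}\label{eq:fib}
 \phi_j=\frac{1-t^j}{(1-t)(1+t)^{j-1}},\qquad
 f^{\circ j}(u)=\frac{x(\phi_j-u\phi_{j-1})}{\phi_{j+1}-u\phi_j}.
\end{equation}

\subsection{Factorization of the cylinder}

A \emph{piece} consists of finite ordered sets $B_\ell$, $\ell\in\Z/N\Z$, and
for each $\ell$ a word shuffling $B_{\ell-1}$ and $B_\ell$.  Each element has
weight $x$.  Pieces are concatenated word by word, and a \emph{split} is an
expression as a concatenation.  A \emph{loop} is a choice of
$u_\ell\in B_\ell$ such that $u_{\ell-1}$ precedes $u_\ell$ in their word for
every $\ell$.  A piece is \emph{prime} if its first letters form a loop, its
last letters form a loop, and it has no split into two nonempty pieces.

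\begin{lemma}\label{lem:factor}
Every piece is uniquely an alternating concatenation of loopless and prime
pieces which begins and ends with a loopless one.  Loopless factors may be
empty.
\end{lemma}
\begin{proof}
If $u_\ell$ lies to the left of a split, so does $u_{\ell-1}$.  A loop is
therefore never divided by a split.  Loops are closed under coordinatewise
minima and maxima, and the left parts of splits are closed under intersection.

In the least loop, $u_\ell$ is the first letter of $B_\ell$ after $u_{\ell-1}$.
Cutting each word just before $u_{\ell-1}$ thus gives a split, whose left part
is loopless.  Dually, there is a split just after the greatest loop.  It
follows that the factor from the least loop to the first split after it is
prime.  Now repeat.  The factorization is unique because a split cannot divide
a prime factor: the prime factors are exactly the minimal factors containing a
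loop.
\end{proof}

By \eqref{eq:rho}, the cylinder has a loop exactly when $\rho\ge r$.  If it has
a split, the last letter $u\in A_0$ on the left satisfies $\Phi(u)\le u$, so
$\rho\le r$.  When $\rho=r$, the ancestors of a fixed point of $\Phi$ form a
loop immediately followed by a split.  Hence $\rho=r$ exactly when the cylinder
is a doubly infinite alternating concatenation of loopless and prime pieces.

Each half-turn reverses this sequence, preserves the two kinds of factor, and
so fixes one factor.  The factor fixed by $\iota'$ lies strictly to the right
of the one fixed by $\iota$, because $(\iota'\iota)^q$ equals $S$ modulo $\gT$.
The factors from the first of these to the second determine the diagram.
Conversely, an alternating sequence of at least two factors, with symmetric end
terms, gives a cylinder by repeated reflection.  Unrolling the cylinder gives a
diagram.

To include the footed condition, call a piece \emph{symmetric} if it is
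invariant under reversal combined with $\ell\mapsto-\ell$, no letter is fixed,
and the two central letters of $B_0$ and of $B_q$, when present, are not
adjacent in a word.  Its elements have weight $\sqrt x$.  For $\iota'$ the
levels are renumbered accordingly.  The condition on central letters depends
only on the central factor.  Indeed, if that factor has no letters in the level
concerned, the central letters lie in the two neighbouring prime factors and
are separated by a letter of a loop.  Every half-turn is conjugate to one of
$\iota,T\iota,\iota',T\iota'$, so this accounts for all four feet.

Let $\mathcal B,\mathcal F$ count loopless and prime pieces, and let
$\mathcal B_s,\mathcal F_s$ count the symmetric ones.  We have shown that the
footed diagrams with $\rho=r$ have generating function
\begin{equation}\label{eq:assembly}
 \frac{\mathcal F_s^2\mathcal B+2\mathcal F_s\mathcal B_s
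       +\mathcal B_s^2\mathcal F}{1-\mathcal B\mathcal F}.
\end{equation}

\subsection{Evaluation of the four series}

Assume $q\ge2$, and put $z=t^q$ and $h=(1+t)^q$.  Let $X$ count all pieces, and
let $Y$ count those which are empty or whose last letters form a loop.
Lemma~\ref{lem:factor} gives $Y=1/(1-\mathcal B\mathcal F)$ and
$X=\mathcal BY$.

Give weight $x^j$ to a shuffle of $i$ letters of $B_{\ell-1}$ with $j$ letters
of $B_\ell$.  These shuffles have total weight $[u^i]f(u)^j/(1-u)$, and those
not ending in a letter of $B_{\ell-1}$ have total weight $[u^i]f(u)^j$.
Therefore
\[
 Y=\sum_{n\ge0}[u^n]f^{\circ N}(u)^n,\qquad
 X=\sum_{n\ge0}[u^n]f^{\circ N}(u)^n\prod_{j=0}^{N-1}\frac1{1-f^{\circ j}(u)}.
\]
Lagrange inversion, in the form
$\sum_n[u^n]G(u)f^{\circ N}(u)^n=G(\omega)/(1-t^N)$, gives $Y=1/(1-z^2)$ and
$X=h^2Y$.  Thus
\begin{equation}\label{eq:BF}
 \mathcal B=h^2,\qquad \mathcal F=z^2/h^2 .
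\end{equation}

Let $X_s$ count all symmetric pieces and $Y_s$ the nonempty ones whose last
letters form a loop.  Then
\begin{equation}\label{eq:symrel}
 Y_s=(\mathcal F_s+\mathcal B_s\mathcal F)Y,\qquad
 X_s=\mathcal B_s+Y_s\mathcal B .
\end{equation}
A symmetric piece is determined by the $q$ words linking $B_0,\dots,B_q$.
Without any restriction, such systems of words have generating function
\[
 \Lambda(u,v)=\frac1{\phi_{q+1}-(u+v)\phi_q+uv\phi_{q-1}},
\]
where $u$ marks $|B_0|$, $v$ marks $|B_q|$, and the other letters have weight
$x$.  This follows by induction on $q$: summing over $B_0$ contributes
$1/(1-u)$ and gives the letters of $B_1$ weight $f(u)$.

Let $s$ mark $|B_1|$.  Unrestricted first words have series $1/(1-u-s)$.  In a
symmetric piece $|B_0|$ is even, and its central gap must contain a letter of
$B_1$ unless $B_0$ is empty.  The first word therefore has series
\[
 \frac1{1-s}+\sum_{j\ge1}\frac{x^js}{(1-s)^{2j+1}}
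 =\frac12\sum_{u=\pm\sqrt x}\frac{1-u}{1-u-s}.
\]
For $Y_s$, each of the $q$ words must begin with a letter of $B_{\ell-1}$ and
end with a letter of $B_\ell$.  Delete these letters, which leaves a factor
$x^q$ and reduces every $|B_\ell|$ by one.  The first word now has series
\[
 \sum_{j\ge1}\frac{x^{j-1/2}s}{(1-s)^{2j}}
 =\frac12\sum_{u=\pm\sqrt x}\frac u{\sqrt x}\,\frac{1-u}{1-u-s}.
\]
The last word, which is different from the first, is treated in the same way.
Summing over $u,v=\pm\sqrt x$, we obtain
\[
 X_s=\frac14\sum(1-u)(1-v)\Lambda(u,v),\qquad
 Y_s=\frac{x^q}4\sum\frac{uv}x(1-u)(1-v)\Lambda(u,v).
\]
By \eqref{eq:fib} and $\sqrt x=\sqrt t/(1+t)$,
\[
 \Lambda(\pm\sqrt x,\pm\sqrt x)=\frac h{1-z}\,\frac{1\pm\sqrt t}{1\mp\sqrt t},
 \qquad \Lambda(\pm\sqrt x,\mp\sqrt x)=\frac h{1+z}.
\]
With $\beta=(1-t)^{-1}(1+t)^{-2}$, this gives
\[
 X_s=\frac{h\beta}2\left(\frac{1+t^3}{1-z}+\frac{1-t^3}{1+z}\right),\qquad
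 Y_s=\frac{z\beta}{2h}\left(\frac{1+t^3}{1-z}-\frac{1-t^3}{1+z}\right).
\]
Equations \eqref{eq:BF} and \eqref{eq:symrel} now yield $\mathcal B_s=h\beta$
and $\mathcal F_s=t^3z\beta/h$.

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
By Lemmas~\ref{lem:diagram} and~\ref{lem:half}, the footed diagrams with
$0<\rho<\half$ are exactly the diagrams of convex polyominoes in this range.
For $\rho=p/q$, formula \eqref{eq:assembly} becomes
\[
 \beta^2\,\frac{2t^3z+(1+t^6)z^2}{1-z^2}
 =\beta^2\left(2t^3\frac{t^q}{1-t^q}+(1-t^3)^2\frac{t^{2q}}{1-t^{2q}}\right).
\]
The sum of $t^q/(1-t^q)$ over the reduced fractions $p/q\in I$ is $E_I(t)$.
\end{proof}

\section{Tests at a general rotation number}\label{sec:generic}

For $\alpha\in\R$, let $\Gamma$ act on $\R$ by $Sy=y+1$, $Uy=y+\alpha$ and
$\iota y=-y$.  A translation $g=U^aS^b$ then adds
$\tau_\alpha(g)=a\alpha+b$.  Every diagram approximates the action with
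$\alpha=\rho$.

\begin{lemma}\label{lem:psi}
Let $\rho$ have denominator $q_*$.  There is a real function $\psi$ on letters,
nondecreasing for $\prec$, such that
\[
 \psi(gu)=\psi(u)+\tau_\rho(g)\quad\text{for translations }g,\qquad
 |\psi(u)+\psi(\iota u)|\le1/q_* .
\]
Its values on each level contain a coset of $q_*^{-1}\Z$.
\end{lemma}
\begin{proof}
List the ancestors $(\ell,c)$ of $u$ in even levels.  The numbers
$c/2W+\ell\rho/2$ form an eventually periodic sequence; let $\psi(u)$ be its
mean.  Then $\psi$ is nondecreasing on levels and $\psi(\pi u)=\psi(u)$, so it
is nondecreasing for $\prec$.  The rule for translations is immediate.  The
maps $S^{\pm1}$ and $U\pi^2$ preserve levels and add $\pm1$ and $\rho$, which
proves the last assertion.

Given $u,v$, choose a translation $g$ with $0<\psi(u)-\psi(gv)\le1/q_*$.  Then
$gv\prec u$, so $\iota u\prec g^{-1}\iota v$.  Consequently
$\psi(u)+\psi(\iota u)\le\psi(v)+\psi(\iota v)+1/q_*$.  Adding a suitable
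constant to $\psi$ completes the proof.
\end{proof}

We identify a test with its indicator function.

\begin{proposition}\label{prop:generic}
For every test $\Psi$ there are a finite set $E\subset\Q$ and a locally
constant function $\varphi:\R\setminus E\to\{0,1\}$ with the following
property.  If $C\subset\R\setminus E$ is compact, then
$\Psi(\gamma)=\varphi(\rho(\gamma))$ whenever $\rho(\gamma)\in C$, apart from
finitely many values of $\rho(\gamma)$.
\end{proposition}
\begin{proof}
It suffices to consider a basic test.  Write $u_i^+=u_i$ and
$u_i^-=\iota u_i$.  Each inequality has the form $u_i^\sigma\prec gu_j^{\sigma'}$
with $g$ a translation.  It is equivalent to its mirror image
$u_j^{-\sigma'}\prec gu_i^{-\sigma}$.  Regard all these inequalities as edges,
labelled $g$, of a directed graph on the symbols $u_i^\pm$.  The label of a
cycle is the product of its edge labels.  Let $E$ consist of the zeros of the
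functions $\alpha\mapsto\tau_\alpha(g)$, where $g\ne1$ is the label of a simple
cycle.  Put $\varphi(\alpha)=1$ if $\tau_\alpha$ is positive on the label of
every simple cycle, and $\varphi(\alpha)=0$ otherwise.

In a solution of the test, a cycle with label $g$ gives $u\prec gu$ for some
letter $u$.  Thus $g\ne1$ and $\tau_\rho(g)\ge0$.  If $\rho\notin E$, it
follows that $\varphi(\rho)=1$.

Conversely, choose $\eta>0$ such that all simple cycles remain positive after
$\eta$ is subtracted from each edge, for every $\alpha\in C$ with
$\varphi(\alpha)=1$.  A system of difference constraints without a negative
cycle is solvable.  For such an $\alpha=\rho$ there are therefore real numbers
with $y_i^\sigma+\eta\le y_j^{\sigma'}+\tau_\rho(g)$ on every edge.  Since the
graph contains the mirror image of each edge, we may replace $y_i^\pm$ by
$\pm(y_i^+-y_i^-)/2$.  Choose $u_i$ in its prescribed level with
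$|\psi(u_i)-y_i^+|\le1/q_*$.  By Lemma~\ref{lem:psi}, these letters solve the
test when $q_*>4/\eta$.  Only finitely many points of $C$ have a smaller
denominator.
\end{proof}

\section{Thin diagrams and regular languages}\label{sec:thin}

Consider diagrams with $0\le\rho<1$.  Such a diagram is described by the
following finite structure.  Take the $2(W+H)$ steps of one period of $\gamma$
in order, starting with the east step in column $\half$.  Label each by its
direction and by the half of the period, $2W$ or $2H$, in which its column or
row lies.  Pair the two steps of each line, and record the bounded integer
$\lfloor\gamma(\half)/2H\rfloor$.  A family, order or labelling is
\emph{definable} if it is given by one monadic second-order formula on these
structures.  We use the theorem of B\"uchi, Elgot and Trakhtenbrot: a language
of finite words is regular if and only if it is definable in monadic
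second-order logic~\cite{Th}.

Within a bounded range of levels and periods, a letter is specified by a line
and one of finitely many tags.  In this range $\pi$, $\prec$ and each fixed
element of $\Gamma$ are definable.  If a basic test has a solution, it has one
within a bounded number of periods of the origin, since long gaps between the
distances of its variables from the origin can be shortened by powers of $S$.
Hence all tests are definable.  So are admissibility and, by \eqref{eq:rho},
comparisons of $\rho$ with a fixed rational.

\begin{lemma}\label{lem:code}
Suppose a definable family of diagrams carries a definable linear order of the
lines.  Suppose also that the steps of the lines in any initial segment form a
bounded number of intervals.  Then the family is in bijection with a regular
language, with the $i$th symbol corresponding to the $i$th line.  Any definable
labelling of the lines by a finite set may be included in the symbols.
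\end{lemma}
\begin{proof}
Colour the steps of the first $i-1$ lines black, the two steps of the $i$th
line red, and all other steps white.  The $i$th symbol lists in order the
maximal black intervals, the maximal white intervals and the two red steps with
their labels.  The first symbol also carries the recorded integer.  The
alphabet is finite.

A sequence of symbols describes a paired word if it starts without black, ends
without white, and consecutive symbols show the same pattern of used and unused
intervals.  The paired word is then unique.  To compare two steps, follow the
black interval containing the one inserted earlier until the other is inserted.
A finite automaton can do this.  Every definable statement about the diagram
therefore becomes a monadic second-order statement about its code.  This
applies to membership in the family, and to the requirement that the symbols
appear in the prescribed order with the prescribed labels.
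\end{proof}

Fix $r=p/q$.  A \emph{ladder} at a letter $u$, of \emph{size} $B$ and
\emph{height} $n$, is a sequence
\[
 v_1\prec v_1'\prec v_2\prec v_2'\prec\dots\prec v_B\prec v_B'
\]
strictly between $u$ and $Tu$, with all $v_i$ in one level $\ell$ and all
$v_i'$ in level $\ell+n$.  The ancestors of the $v_i'$ up to level $\ell$ form
$B$ chains between $u$ and $Tu$, each entirely to the left of the next.  They
give ladders between any two intermediate levels.  Every element of $\Gamma$
carries ladders to ladders.

For a fixed integer $K'\ge1$, put $\mathcal L=\Phi^{K'}(A_0)$.  This is the set
of letters of $A_0$ with a descendant in level $K'N$.  For $z\in\mathcal L$,
let $\Theta_z$ be the set of letters whose nearest ancestor in $\gT\mathcal L$
is $z$; here a letter counts as its own ancestor.  These sets lie in levels
$0,\dots,(K'+1)N$.  Every letter $u$ of the cylinder has exactly one
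representative in one of them, say in $\Theta_{\theta(u)}$.  Order the letters
of the cylinder first by $\theta$, and then by the order $\prec$ of these
representatives.  Starting from a chosen letter of $\mathcal L$, list the lines
in order of first appearance.  We call this the \emph{thin order}.

\begin{lemma}\label{lem:thin}
Fix $B$ and $K'$.  On diagrams with no ladder of size $B$ and height $K'N$, the
thin order with a definable starting letter satisfies the hypotheses of
Lemma~\ref{lem:code}.
\end{lemma}
\begin{proof}
All lines appear within one period of the start, so the order is definable.
Number the letters of $\mathcal L$ consecutively.  For $z\in\mathcal L$, the
letters of $\mathcal L$ strictly between $z$ and $\Phi(z)$, together with
descendants in level $K'N$, form a ladder at $z$.  Hence $\Phi$ changes the
number of $z$ by at most $B$.

For a letter $u$ of one of the words $w_1,\dots,w_N$, let $\theta'(u)$ be the
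image under $\Phi^{K'+1}$ of its ancestor in $A_0$.  The function $\theta'$ is
nondecreasing along each word, and it differs from $\theta$ by at most
$(K'+2)B$.  Let $\mathcal S$ be an interval in the order on the cylinder.  Each
word consists of three intervals on which membership in $\mathcal S$ is
constant, and two intervals on which $\theta$ takes boundedly many values.

The descendants of any letter form an interval of $\prec$.  The set $\Theta_z$
is obtained from one such interval by removing boundedly many others, since
only boundedly many letters of $\gT\mathcal L$ descend from $z$ within
$(K'+1)N$ levels.  It therefore meets the words of the cylinder in boundedly
many intervals.  Consequently there are boundedly many pairs of adjacent
letters in these words with exactly one member in $\mathcal S$.

Finally, the two occurrences of a letter in words correspond to the two steps
of its line.  If a step belongs to a line meeting $\mathcal S$ and an adjacent
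step does not, they lift to one of the pairs just counted.
\end{proof}

\section{Replacement of the thick parts}\label{sec:thick}

Fix $r=p/q\in[0,\half]$ and integers $m\ge2$, $R\ge1$.  Put $J=R+2N$.  Choose
$K$ large in terms of $m$ and $R$, and then an even integer $L$ large in terms
of $K$ and $J$.  Any larger $L$ will also do.  A letter is \emph{normal} if its
level is one of $0,\dots,N-1$; each orbit of $\gT$ contains one normal letter.

\subsection{The zone and the middles}

The \emph{zone} $\mathcal Z$ is the set of letters $u$ such that, for every
half-turn $g=U^aS^b\iota$ with $|a|\le J$,
\[
 gu\prec u\iff\nu(g)\le0 .
\]
For each $a$, only two values of $b$ have to be checked.  The zone is an
interval of $\prec$, possibly empty.  The set $Z=\mathcal Z\cap A_0$ lies in
$(0,W)$.

\begin{lemma}\label{lem:zone}
Let $g\notin\gT$ be $U^aS^b$ or $U^aS^b\iota$, with $|a|\le J$.  Then
$g\mathcal Z$ lies entirely to the right of $\mathcal Z$ if $\nu(g)\ge1$, and
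entirely to its left otherwise.  In particular, each line has at most one
normal letter in $\mathcal Z$.
\end{lemma}
\begin{proof}
Let $u,v\in\mathcal Z$.  If $g$ is a half-turn with $\nu(g)\ge1$ and $w$ is the
greater of $u,v$, then $gu\succeq gw\succ w\succeq v$.  The other half-turns
are treated symmetrically.  If $g$ is a translation with $\nu(g)\ge1$, apply
the half-turn $g\iota$ to $\iota u\prec v$.  This gives
$gu\succ g\iota v\succ v$.  For the remaining translations use $g^{-1}$.
\end{proof}

The \emph{tree} of $z\in A_0$ consists of $z$ and its descendants down to level
$N$.  It has $d(z)=|\Phi^{-1}(z)|$ vertices of depth $N$.  A \emph{block} is a
maximal interval of $A_0$ on which $\Phi(z)-z$ is nonzero and has constant
sign.  In a block we call the direction in which $\Phi$ moves letters
\emph{rootward}, and the opposite direction \emph{leafward}.  The letter $Tz$
lies rootward of $z$ in the order $\prec$.

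The \emph{load} of a gap between consecutive letters of $A_0$ is the number of
letters that $\Phi$ carries across it.  They all cross in the same direction.
The loads and their directions determine $\Phi$.  The load on the rootward side
of a letter $z$ in a block is positive, and passing leafward over $z$ changes
it by $d(z)-1$.

\begin{definition}
A letter $z\in Z$ is \emph{thick} if there is a ladder of size $m$ at $z$
between levels $-KN$ and $0$, and $T^{K+2}z$ lies between two letters of $Z$.

In a block containing thick letters, let $z_0$ be the leafmost and $z_1$ the
rootmost of them.  The block has a \emph{middle} if $T^{2L}z_0$ lies between
$z_0$ and $z_1$.  The middle is the interval of letters $z$ in the block that
are strictly rootward of $\Phi^L(z_0)$ and for which $T^Lz$ is leafward of
$z_1$.  It may be empty, and is then located in the gap on the rootward side of
$\Phi^L(z_0)$.
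\end{definition}

Thickness of $z$ is determined by the ends of $Z$ and the loads in $Z$ between
$z$ and $\Phi^{K+2}(z)$.  Since $\psi$ varies by at most one on $Z$ and
$\tau_\rho(T)=q(\rho-r)$, a diagram with a middle satisfies
\begin{equation}\label{eq:close}
 |\rho-r|\le\frac1{2Lq}.
\end{equation}

Let $\mathcal M_r$ be the set of diagrams with $\rho\ne r$ that have a middle.
When $\rho\ne r$, the whole of $A_0$ is one block.  It has a middle exactly
when $T^{2L}z$ lies between $z$ and $z'$ for some thick letters $z,z'$.  Thus,
among diagrams with $\rho\ne r$, membership in $\mathcal M_r$ is a test.  Its
complexity may be much larger than $(m,R)$.

\subsection{Changing a middle}

For $a,b\ge1$, an \emph{$(a,b)$-filling} is a finite, possibly empty, sequence
of ordered rooted trees of depth at most $N$ with the following property.
Start with load $a$, and add $d-1$ for each tree with $d$ vertices of depth
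$N$; then the load stays positive and ends at $b$.  The trees of a middle, read
leafward, form a filling.

These trees occupy one factor of each of $w_1,\dots,w_N$.  We may replace the
factors by those of any other $(a,b)$-filling.  In level $0$ of the cylinder,
the roots followed by the next $b$ letters form an interval.  The same interval
consists of $a$ letters followed by the vertices of depth $N$.  Its length
changes, but its first $a$ letters keep their places in $w_N$ and its last $b$
letters keep their places in $w_1$.  Make the corresponding replacement in
every image under $\Gamma$.  All the affected places lie inside $\mathcal Z$,
so Lemma~\ref{lem:zone} shows that different images do not interfere.  The
result is again a diagram.

\begin{proposition}\label{prop:replace}
After this replacement, the middle of the block is the new filling, and the
other middles are unchanged.  The replacement preserves admissibility, the sign
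of $\rho-r$, and every test of complexity at most $(m,R)$.
\end{proposition}
\begin{proof}
\emph{Locality.}  Let $\mathcal H\subset\mathcal Z$ be the set of normal
letters from $z_0$ to $z_1$.  The $n$th \emph{turn} is the interval of $\prec$
from $T^nz_0$, included, to $T^{n+1}z_0$, excluded.  The \emph{height} of a
letter of $\mathcal H$ is the number of its turn.  Let $n_*\ge2L$ be the height
of $z_1$.  For $1\le n<n_*$, the letters $T^nz_0$ and $T^{n+1}z_0$ have
different ancestors in level $-N$.  The ancestors of the one further to the
right therefore form a chain in the $n$th turn which meets all levels from $-1$
to $N$.

A \emph{move} goes from $u$ to $\pi u$, to $\chi u$, or to a neighbour of $u$
in its level.  The group $\Gamma$ permutes the moves.  A move cannot jump over
a chain of ancestors, and neither can the part of a word that it passes.  After
normalization by $T$, a move thus changes the height by at most two, away from
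the ends of $\mathcal H$.

All affected places have heights between $L-3$ and $n_*-L+3$.  Call a normal
letter \emph{deep} if it lies between $T^{L/2}z_0$ and $T^{-L/2}z_1$.  Call a
letter \emph{outer} if its line contains no deep letter.  The preceding
estimates apply both before and after the replacement, and the outer letters
are the same.  They have two consequences.
\begin{enumerate}
\item[(a)] At most $L/10$ moves from an outer letter never reach an affected
place.  Hence $\prec$ is unchanged on pairs of outer letters whose levels
differ by at most $L/10$.
\item[(b)] A letter within $L/10$ moves of a deep letter has its normal
translate in $\mathcal H$.
\end{enumerate}

\emph{The middles.}  By (b) and Lemma~\ref{lem:zone}, all central letters are
outer.  So are the two end letters of $Z$ and their neighbours outside $Z$.  By
(a), the footed condition and the ends of $Z$ are preserved.  By (b) and
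Lemma~\ref{lem:zone} again, the trees of the letters of $Z$ outside the middle
are unchanged.  Hence so are the loads in $Z$ outside the middle, while the
loads inside it remain positive.  Thickness is therefore unchanged at $z_0$, at
$z_1$, and at every letter not between them.  The leafward end of the middle is
determined by $z_0$ and the unchanged trees on that side.  The rootward end is
determined in the same way by $z_1$.  This proves the first assertion.

\emph{The rotation number.}  Write $u^+$ for the right neighbour of $u$ in its
level.  By \eqref{eq:rho}, $\rho\ge r$ exactly when $u\prec Tu$ for some letter
$u$, and $\rho>r$ exactly when $u^+\prec Tu$ for all $u$.  The first comparison
is invariant under $\Gamma$.  The second is invariant as a property of the pair
$\{u,u^+\}$.  Both are unchanged on outer letters.  In every other case, (b)
transfers them to $\mathcal H$, where the direction of the block decides them.
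Thus the sign of $\rho-r$ is preserved.  For $r=0$, condition \eqref{eq:low}
consists of these same comparisons and is also preserved.  For $r>0$ it follows
from \eqref{eq:close}, as does $\rho<1$ for every $r$.

\emph{The tests.}  By (a) and symmetry between the two diagrams, it suffices to
prove that a solvable basic test of complexity at most $(m,R)$ has a solution
in outer letters.  Take any solution.  By adjusting the group elements in the
inequalities, we may assume that the variables lie on distinct lines, and that
each variable whose line meets $\mathcal H$ is itself in $\mathcal H$.

As $K$ is large, there is a run of $R+2$ consecutive heights in $[1,K/2]$ which
contains no variable.  There is another such run in $[n_*-K/2,n_*-1]$.  We
relocate the variables whose heights lie between these two runs.  Write them as
$u_i=T^{n_i}\hat u_i$, with $\hat u_i$ in the zeroth turn.  The comparison of
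$u_i$ with $T^ju_{i'}$ is determined by the sign of $n_i-n_{i'}-j$ and, when
that is zero, by the order of $\hat u_i$ and $\hat u_{i'}$.

Shorten to $R+1$ every longer gap between consecutive values of the $n_i$, and
shift the resulting values $n_i'$ into $(K/2,K]$.  The sign of $n_i-n_{i'}-j$
is preserved for $|j|\le R$.  The ladder at $z_0$ supplies $m$ ordered chains
in the zeroth turn, each meeting all levels from $-KN$ to $0$.  Assign distinct
chains to the $\hat u_i$ in the same order.  On the chain assigned to
$\hat u_i$, choose $\hat u_i'$ so that $u_i'=T^{n_i'}\hat u_i'$ has the level of
$u_i$.  Replace $u_i$ by $u_i'$.

An inequality involving a relocated variable $u$ can be written as a comparison
of $u$ with $gv$, where $v$ is a variable and the levels differ by at most $R$.
There are three cases.  If $v$ was relocated and $g\in\gT$, the outcome is
preserved by construction.  If $v$ was relocated and $g\notin\gT$, it depends
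only on $g$, by Lemma~\ref{lem:zone}.  If $v$ was not relocated, write
$gv=T^jv'$ with $v'$ normal and $|j|\le R$.  Then $v'$ lies beyond one of the
two empty runs, so it is on the same side of $T^{-j}u$ before and after the
relocation.

We have obtained a solution in which every variable in $\mathcal H$ has height
at most $K$ or at least $n_*-K/2$.  All its variables are outer.
\end{proof}

\subsection{Reduced diagrams}

Fix an integer $L'\ge10$.  The \emph{connector} for $(a,b)$ is the following
filling.  It begins with $a-1$ trees consisting of a root alone.  These are
followed by $L'$ paths of depth $N$, which form the \emph{stem}.  The last tree
is a path of depth $N-1$ with $b$ children attached to its end.  Along the stem
the load is one.  A diagram is \emph{reduced} if every middle is a connector.
In particular, a diagram without a middle is reduced.

\begin{lemma}\label{lem:reduced}
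There are $K'$ and $\varepsilon>0$, independent of $L'$, such that a reduced
diagram with $|\rho-r|<\varepsilon$ has no ladder of size $m+1$ and height
$K'N$.
\end{lemma}
\begin{proof}
We first exclude the following configuration: the letters $T^nu$, for
$0\le n\le3L$, all lie in $\mathcal Z$ and have ladders of size $m+1$ between
levels $-KN$ and $0$.  Suppose it occurs.  Let $y_n$ be the letter of $A_0$ in
the $n$th ladder that is nearest to $T^nu$.  The other $m$ pairs form a ladder
at $y_n$, so $y_n$ is thick for $n\le3L-K-4$.

These thick letters belong to one block.  Indeed, $T$ moves all letters between
them in the same direction.  None of these letters $y\in A_0$ is fixed by
$\Phi$, because the next ladder puts letters of $A_0$ between $y$ and $T^2y$.
The block therefore has a middle, and some $y_n$ is more than $L+5$ turns from
both $z_0$ and $z_1$.  This letter lies in the stem.  At most one letter of
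$A_0$ then lies strictly between $y_n$ and $Ty_n$, contradicting thickness.

Now suppose there is a ladder of size $m+1$ and height $K'N$.  Restrict it to
intermediate levels and translate by powers of $T$.  We obtain a letter $u$
such that each $T^nu$, for $0\le n\le K'-2K-3$, has a ladder of size $m+1$
between levels $-(K+1)N$ and $(K+1)N$.

For a half-turn $g=U^aS^b\iota$, Lemma~\ref{lem:psi} gives
\[
 \psi(T^nu)-\psi(gT^nu)
 =\psi(u)-\psi(\iota u)-\frac{\nu(g)}q+(2nq-a)(\rho-r).
\]
Consider $|a|\le J+2q$.  Choose $\varepsilon$, in terms of $K'$, so that the
last term has absolute value less than $1/2q$.  There is then an integer $i_0$
such that, for all our $n$, we have $gT^nu\prec T^nu$ when $\nu(g)<i_0$ and
$gT^nu\succ T^nu$ when $\nu(g)>i_0$.

The half-turns with $\nu=i_0$ and $|a|\le J+2q$ have the form $T^jg_0$, with
$j$ in an interval of length at most $2J+4$.  For them the comparison is that
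of $T^{j-2n}g_0u$ with $u$.  Its outcome changes at most once as $j-2n$
increases.  If $K'$ is large enough, there are therefore $3L+2$ consecutive
values of $n$ and an integer $i_1$ for which
\[
 gT^nu\prec T^nu\iff\nu(g)\le i_1\qquad(|a|\le J+2q).
\]
If $i_1$ is even, let $g'$ be a translation with $\nu(g')=-i_1/2$.  Otherwise
let $g'$ be a half-turn with $\nu(g')=(i_1+1)/2$.  In both cases we can take
the exponent of $U$ in $[0,q)$.  Conjugation by $g'$ shows that all these
letters $g'T^nu$ lie in $\mathcal Z$.  The images of their ladders cover the
levels from $-KN$ to $0$.  This is the configuration already excluded.
\end{proof}

\section{Summation over the fillings}\label{sec:sum}

Keep the notation of Section~\ref{sec:thick}.  Give weight $x$ to each vertex
of depth less than $N$ in a filling, and let $G(a,b)$ be the total weight of
the $(a,b)$-fillings.

\begin{lemma}\label{lem:kernel}
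We have
\begin{equation}\label{eq:kernel}
 \sum_{a,b\ge1}G(a,b)s^{a-1}u^{b-1}
 =\frac{\phi_{N+1}/\phi_N-u}{(1-su)(1-s\omega)(1-\omega-u)} .
\end{equation}
\end{lemma}
\begin{proof}
A single tree has generating function $f^{\circ N}(u)$, where $u$ marks the
vertices of depth $N$.  Put $G_a(u)=\sum_bG(a,b)u^b$.  Removing the last tree
gives
\[
 \bigl(u-f^{\circ N}(u)\bigr)G_a(u)=u^{a+1}-uf^{\circ N}(0)G(a,1).
\]
Setting $u=\omega$ shows that the right side is $u(u^a-\omega^a)$.  By
\eqref{eq:fib},
\[
 u-f^{\circ N}(u)=\frac{\phi_N(u-\omega)(1-\omega-u)}{\phi_{N+1}-u\phi_N}.
\]
Summation over $a$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\Psi$ be a test of complexity at most $(m,R)$, and let $\varepsilon>0$ be
rational and sufficiently small.  The admissible diagrams satisfying $\Psi$ and
any one of the following conditions have a generating function in $\FF$:
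\begin{enumerate}
\item[\rm(i)] $\rho=r$;
\item[\rm(ii)] the diagram belongs to $\mathcal M_r$;
\item[\rm(iii)] $0<|\rho-r|<\varepsilon$ and there is no middle.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $K'$ and $\varepsilon$ from Lemma~\ref{lem:reduced}, and fix
$L'>2K'+1/\varepsilon+10$.  By Proposition~\ref{prop:replace}, each of the
three families is a union of classes under replacement of middles.  Every class
contains exactly one reduced diagram.  If its connectors have parameters
$(a_1,b_1),\dots,(a_n,b_n)$, the class has total weight
\begin{equation}\label{eq:classweight}
 x^{\,e}\prod_{i=1}^nG(a_i,b_i),
\end{equation}
where $e$ counts the lines not represented by a vertex of depth less than $N$
in a connector.

The reduced diagrams in the family are definable.  They satisfy
$|\rho-r|<\varepsilon$: when there is a connector, this follows as in
\eqref{eq:close} from the length of its stem.  Lemmas~\ref{lem:reduced},
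\ref{lem:thin} and~\ref{lem:code} therefore encode them by a regular language.
It remains to include the factors $G(a_i,b_i)$.

For each connector, mark two \emph{groups} of lines.  The first consists of the
lines of its first $a$ roots.  The second consists of the lines of the $b$
letters of $A_0$ that follow its last root.  We claim that the starting point
of the thin order can be chosen so that the $2n$ groups occur one after
another, in their left-to-right order in $Z$.

A chain of ancestors can pass from one side of a stem to the other only along
the stem.  As $L'$ is large, the letters of $A_0$ near its centre belong to
$\mathcal L$.  Hence $\theta$ is smaller on every letter to the left of the
stem than on every letter to its right.  The same holds for every image of a
stem under $\Gamma$.  Next, let $u<v$ be letters of $A_0$ in different blocks.
Then $\theta(u)\le\theta(v)$, with equality only if the common value is a fixed
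point of $\Phi$ between them.  In that case their representatives lie on
opposite sides of the $T$-invariant chain through this point.  So $u$ again
comes before $v$.  Thus the marked letters in $Z$ occur in the required order.

Start at a letter of $\mathcal L$ near the centre of the image under $\iota$ of
the leftmost stem.  By Lemma~\ref{lem:zone}, any other marked letter of the
cylinder is of one of three kinds.  It lies to the left of the starting stem,
or it lies to the right of every stem in $Z$, or it is the image under $\iota$
of a letter in the leftmost group.  None of these disturbs the order of first
appearances.  This proves the claim.

Record in the symbols the marks, the first line of each group, the direction of
its block, and whether a line contributes to $e$.  Take a deterministic
automaton for the language in which every state lies on an accepting path.
Give a symbol weight $x$ if it contributes to $e$, and weight $1$ otherwise.
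Each connector has a fixed number of unmarked lines of weight $1$, so these
symbols alone cannot form a cycle.  The sum over all unmarked words is
therefore a matrix with entries in $\Q(x)\cap\Q[[x]]$.

It follows that a first group of size $a$, together with the unmarked symbols
up to the next group, has transition matrix $\mathsf A_0\mathsf A^{a-1}$.  A
second group of size $b$ has matrix $\mathsf B_0\mathsf B^{b-1}$.  All four
matrices have entries in $\Q(x)\cap\Q[[x]]$, and $\mathsf B_0,\mathsf B$ are
divisible by $x$.  The contribution of one connector is
\[
 \sum_{a,b\ge1}G(a,b)\,\mathsf A_0\mathsf A^{a-1}\mathsf B_0\mathsf B^{b-1},
\]
or the analogous sum with the two groups interchanged, according to the
direction of the block.  Its entries are $\Q(x)$-linear combinations of those
of $\sum G(a,b)\mathsf A^{a-1}\otimes\mathsf B^{b-1}$.  This last matrix is
\eqref{eq:kernel} evaluated at the commuting matrices $s=\mathsf A\otimes1$ and
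$u=1\otimes\mathsf B$.  Each factor of the denominator is the identity modulo
$x$, so the entries belong to $\FF$.

Let $\mathsf M$ be the sum of the contributions for the two directions.  It has
entries in $\FF$ and is divisible by $x$.  The sum of \eqref{eq:classweight} is
a $\Q(x)$-linear combination of the entries of $(1-\mathsf M)^{-1}$, and hence
lies in $\FF$.
\end{proof}

\section{Proof of the main theorem and its corollaries}\label{sec:conclusion}

We use one geometric fact from the literature.  If both directional degrees of
a convex polyomino exceed one, then both equal two.  This is due to Brocchi,
Castiglione and Massazza; a proof is given in~\cite[Lemma~2.2]{P}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide the class into the polyominoes that have a rising pair and those that do
not.  Reflect the second part in a vertical line, so that its members become
ascending.  Both resulting classes are finitely described.  On each of them
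$D_{\NW}\le2$, and $D_{\NW}\le1$ is a submatrix condition.  By
Lemmas~\ref{lem:diagram}, \ref{lem:half} and~\ref{lem:tests}, each is the set
of admissible diagrams that satisfy some test $\Psi$, and all its members have
$\rho\le\half$.  It suffices to count such a set.

Apply Proposition~\ref{prop:generic} to $\Psi$.  Keep only the points of $E$ in
$[0,\half]$, and add $0$ and $\half$.  Extend $\varphi$ from the right to the
points of $E$, and redefine it to be zero on $[\half,\infty)$.  By
Lemma~\ref{lem:tests}, $\varphi(\rho)$ is a test.  We write
\[
 \Psi=\varphi(\rho)+\delta,\qquad \delta=\Psi-\varphi(\rho),
\]
and sum each term over the admissible diagrams.

For an interval $I$ with rational endpoints, the coefficients of $E_I(t)$ are
quasi-polynomial, so $E_I(t)\in\Q(t)$.  Thus Theorem~\ref{thm:rotation}, with
Proposition~\ref{prop:local}(i) for $\rho=0$, shows that the sum of
$\varphi(\rho)$ belongs to $\FF$.

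Choose $(m,R)$ to bound the complexities of $\Psi$ and $\varphi(\rho)$.  For
each $r\in E$, construct $\mathcal M_r$ and choose $\varepsilon_r$ as in
Proposition~\ref{prop:local}.  By \eqref{eq:close}, we can take $L$ so large
and the $\varepsilon_r$ so small that the families (ii) and (iii), for all
$r\in E$, are pairwise disjoint.  The sum of $\delta$ over each of them belongs
to $\FF$.

Every remaining diagram has $\rho\in E$, or has $|\rho-r|\ge\varepsilon_r$ for
all $r\in E$.  Also $\delta=0$ when $\rho>\half$.  By
Proposition~\ref{prop:generic}, $\delta$ therefore vanishes on the remaining
diagrams except at finitely many values $\rho=r'\in[0,\half]$.  For such a
value, the remaining diagrams are those outside all the $\mathcal M_r$.  Among
diagrams with $\rho=r'$ this is a test.  We may thus apply
Proposition~\ref{prop:local}(i) at $r'$, with a larger bound on the complexity.
These finitely many contributions also belong to $\FF$.
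\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Let $I\subset(0,\half)$ be an interval with rational endpoints, possibly a
single point, and let $|I|$ be its length.  The poles of \eqref{eq:rotation} in
$t$ are roots of unity, so $x=\frac14$ is its only possible singularity with
$|x|\le\frac14$.  As $t\to1$ we have $(1-t)^2E_I(t)\to|I|$ and
$(1-t)^2\sim4(1-4x)$.  Singularity analysis~\cite[Chapter~VI]{FS} shows that
the coefficient of $x^n$ in \eqref{eq:rotation} is $(|I|+o(1))\,n4^n/128$.  The
number of all convex polyominoes is asymptotic to $n4^n/128$~\cite{DV}.  Hence
the proportion with $\rho\in I$ tends to $|I|$.

In particular, the polyominoes with $0<\rho<\half$ have limiting proportion
$\half$, and so do their mirror images.  A polyomino of both kinds is
$1$-convex, and there are only $O((2+\sqrt2)^n)$ of those~\cite{CFRR}.  It is
therefore enough to consider the members of a finitely described class with
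$0<\rho<\half$.  They are given by a test.  By Proposition~\ref{prop:generic},
this test agrees with $\varphi(\rho)$ outside an arbitrarily small
neighbourhood of $E$ and finitely many further values.  The limiting proportion
is thus the length of $\{\alpha\in(0,\half):\varphi(\alpha)=1\}$.  This set is
a finite union of intervals with rational endpoints.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irrational}]
Suppose that the polyomino $P'$ is a submatrix of the convex polyomino $P$.
Delete the letters of the omitted lines from the diagram of $P$.  This leaves a
diagram $\gamma'$ with $P(\gamma')=P'$, which is the diagram of $P'$ by
Lemma~\ref{lem:diagram}.  For every rational $r$, a loop in the cylinder of
$\gamma'$ is also a loop in that of $P$.  Hence $\rho(P')\le\rho(P)$, and the
class is closed under containment.

The polyominoes with $\rho=0$ contribute an element of $\Q(t)$, by
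Proposition~\ref{prop:local}(i).  If the generating function of the class were
D-finite in $x$, then the numerator
\[
 2t^3E_I(t)+(1-t^3)^2E_I(t^2),\qquad I=(0,\alpha),
\]
would be D-finite in $t$ and would have only finitely many singularities.  It
has integer coefficients and radius of convergence one.  By the
P\'olya--Carlson theorem~\cite{Ca}, such a series is rational or has the unit
circle as a natural boundary.  It would therefore belong to $\Q(t)$.  But its
product with $(1-t)^2$ tends to the irrational number $2\alpha$ as $t\to1$.
\end{proof}

\end{document}
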